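\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dist}{dist}

\title{Abundance of odd-dimensional planes on real projective hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We estimate the signed counts of real $(2k-1)$-planes on a real hypersurface of odd
degree $d$. Put $N=\binom{d+2k-1}{2k-1}$. For every $k$, as soon as the planes form a
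family of expected dimension at least $d^k$, some Schubert condition has, in the
logarithmic scale, at least $d^{N/2}$ real solutions and at most $d^N$ complex ones.
We also find the second term of the asymptotics. For $3$-planes no Schubert condition
is needed. When $k$ is a power of $2$ and the expected dimension is zero, we prove that
the signed count is odd for every odd $d$ and grows at least exponentially in $N$.
\end{abstract}

\maketitle

\begin{flushright}
\small\emph{The shortest path between two truths in the real domain\\
passes through the complex domain.}\\[2pt]
Attributed to Jacques Hadamard
\end{flushright}

\section{Introduction}

\subsection{Abundance beyond $3$-planes}
Let $X\subset P^{m+2k-1}$ be a generic real hypersurface of odd degree $d$. The
$(2k-1)$-planes on $X$ are the zeros of a section of $\Sym^d\tau^*$, where $\tau$ is the
tautological bundle on the Grassmannian. The rank of $\Sym^d\tau^*$ and the expected
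dimension of the variety of planes are
\[
N=\binom{d+2k-1}{2k-1},\qquad \Delta=2km-N .
\]
If $\Delta=0$, then $X$ contains a finite number $\cN_d^\C$ of complex $(2k-1)$-planes.
At least $\cN_d^e$ of them are real, where $\cN_d^e$ is the absolute value of the Euler
number of the real bundle.

For lines, $\cN_d^e=d!!$ by Finashin--Kharlamov \cite{FK1} and Okonek--Teleman
\cite{OT}. For $3$-planes, the main theorem of Finashin and Kharlamov in \cite{FK2}
states that $\cN_d^e>0$ for all odd $d$ and that
\[
\log\cN_d^e=\tfrac1{12}d^3\log d+O(d^3),\qquad
\log\cN_d^\C\le\tfrac16d^3\log d+O(d^3).
\]
They conjecture \cite[\S5.3]{FK2} that, for every $k$ and for odd $d$ prime to $k$, the
number $\cN_d^e$ is non-zero and $\log\cN_d^e\sim\frac N2\log d$. Their proof writes
$\cN_d^e$ as the integral of a non-negative function over a torus. For $k\ge3$ the
integrand is no longer real, and the argument gives no lower bound.

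We extend both parts of their theorem. The asymptotic formula is sharpened and carried
over to all $k$, at the price of a Schubert condition of codimension $o(N)$. The
positivity is carried over to infinitely many $k$, with no additional condition.

To formulate this, allow $\Delta\ge0$. A partition
$\alpha=(\alpha_1\ge\dots\ge\alpha_{2k}\ge0)$ of $N$ with $\alpha_1\le m$ defines an
$N$-dimensional Schubert variety, that is, a Schubert condition of codimension $\Delta$.
Let $\lambda_\alpha^\C$ be the number of complex planes on $X$ that satisfy it. If
$\alpha=(\beta_1,\beta_1,\dots,\beta_k,\beta_k)$ with all $\beta_j$ of the same parity,
then the real solutions have an invariant signed count $\lambda_\alpha^\R$, so there
are at least $|\lambda_\alpha^\R|$ of them (see \ref{s:real}). Put
\[
\cN^e_{d,m}=\max_{\alpha_1\le m}|\lambda_\alpha^\R|,\qquad
\cN^\C_{d,m}=\max_{\alpha_1\le m}\lambda_\alpha^\C ,
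\]
an empty maximum being $0$. For $\Delta=0$ the only partition is $(m,\dots,m)$, and we
recover $\cN_d^e$ and $\cN_d^\C$. Finally, put
\[
\kappa_k=\E\log\Bigl|\sum_{j=1}^{2k}t_j\zeta^{j}\Bigr|,\qquad \zeta=e^{\pi i/k},
\]
where $t$ is uniformly distributed in the simplex
$\Sigma=\{t\in\R^{2k}:t_j\ge0,\ \sum t_j=1\}$.

\begin{theorem}\label{t:main}
Fix $k\ge2$ and let odd $d\to\infty$. Uniformly in all $m$ with $\Delta\ge d^k$,
\begin{equation}\label{e:main}
\log\cN^e_{d,m}=\frac N2\,(\log d+\kappa_k)+O(Nd^{-1/5}).
\end{equation}
If $k=2$, this holds for all $\Delta\ge0$. For every $k\ge2$ and all $\Delta\ge0$, the
upper bound in \eqref{e:main} holds, and $\log\cN^\C_{d,m}=N\log d+O(\log d)$.
\end{theorem}

Thus $\log\cN^e_{d,m}\sim\frac12\log\cN^\C_{d,m}$ for every $k$, once $\Delta\ge d^k$.
Since $N$ is of order $d^{2k-1}$, this requires the ambient dimension to exceed its
critical value only by a fraction $O(d^{1-k})$.

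\begin{corollary}\label{c:three}
For $3$-planes,
\[
\log\cN_d^e=\frac1{12}\,d^3\log d+\frac{3\pi-22}{144}\,d^3+O(d^{14/5}).
\]
\end{corollary}

The second theorem concerns the original problem, $\Delta=0$. If $k$ is a power of $2$,
this problem makes sense for every odd $d$, because $dN=2k\binom{d+2k-1}{2k}$ shows that
$2k$ divides $N$.

\begin{theorem}\label{t:odd}
Let $k\ge2$ be a power of $2$. Then $\cN_d^e$ and $\cN_d^\C$ are odd for every odd $d$.
Moreover, as $d\to\infty$,
\[
\log\cN_d^e\ge\frac N2\Bigl(\sum_{p\ \mathrm{odd\ prime}}\frac{\log p}{p^k-1}-o(1)\Bigr).
\]
\end{theorem}

This proves the non-vanishing part of the conjecture for planes of dimension
$7,15,31,\dots$. We do not prove its asymptotic part at $\Delta=0$ for $k\ge3$;
see Section \ref{s:final}.

\subsection{Applications and earlier work}
By a theorem of Birch, real forms of odd degrees in sufficiently many variables vanish
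on a linear subspace of any prescribed dimension. Explicit bounds were obtained by
Debarre and Manivel \cite{DM} and by Dol'nikov and Karasev \cite{DK}. The latter use
the top Stiefel--Whitney class to show that $2k+N$ variables suffice for one form and a
subspace of dimension $2k$. They also note that $2k+N/2k$ variables are necessary.

By Theorem \ref{t:main}, for every $k\ge2$ and large odd $d$, any number of variables
not less than $2k+(N+d^k)/2k$ suffices. So the necessary condition is asymptotically
sufficient. For powers of $2$ we obtain the exact answer, for any system of forms.

\begin{corollary}\label{c:birch}
Let $K\ge2$ be a power of $2$ and let $d_1,\dots,d_r$ be odd. Every system of real
forms of these degrees in $n$ variables vanishes on some $K$-dimensional subspace of
$\R^n$ if and only if $K(n-K)\ge\sum_i\binom{d_i+K-1}{K-1}$.
\end{corollary}

The description of signed counts as Schur coefficients is taken from \cite{FK2}; see
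\cite{FM} for further lower bounds in real Schubert calculus. Our main tool,
Proposition \ref{p:contig}, is a quantitative version of a known principle from the
theory of hypergeometric integrals: integration by parts reduces such integrals to
those of logarithmic forms \cite{AK,ESV}, and this leads to contiguity relations
\cite{GoM,Go}. We need polynomial bounds for a growing and very degenerate arrangement,
so we give a direct proof. The estimate of $\cN^\C_{d,m}$ is a routine use of Laplace's
method and is included for comparison. For lines, a full expansion is due to Zagier
\cite{GM}.

\subsection{The content}
Section \ref{s:schubert} expresses the counts as coefficients of explicit polynomials.
Theorem \ref{t:odd} is proved in Section \ref{s:mod2}. In Section \ref{s:torus} we find
the maximum of the real root polynomial on the torus and deduce that there is a large
coefficient fairly close to the central one. In Section \ref{s:proof} we move it to
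distance $O(d^k)$ from the center, which proves Theorem \ref{t:main}.
Section \ref{s:final} describes what is left unproved.

\subsection{Conventions}
The constants $c,C>0$ and those implied by $O(\cdot)$ depend only on $k$, and may change
from line to line. We write $[x^\nu]F$ for a coefficient of $F$, and $\mathbf b$ for
the vector $(b,\dots,b)$. The torus $T^k=\{|x_1|=\dots=|x_k|=1\}$ carries its invariant
probability measure. In $n$ variables, we put $\delta=(n-1,\dots,1,0)$ and
$V_\gamma(x)=\det(x_i^{\gamma_j})$. Thus $V_\delta=\prod_{i<j}(x_i-x_j)$ and
$V_{2\delta}=\prod_{i<j}(x_i^2-x_j^2)$.

\section{Elements of Schubert calculus}\label{s:schubert}

\subsection{The real counts}\label{s:real}
For $l\in\R^{2k}$ put $a(l)=(l_1-l_{k+1},\dots,l_k-l_{2k})$. We use the following facts
from \cite[\S\S3.4--3.6, 4.1]{FK2}. On the Grassmannian of oriented $2k$-dimensional
subspaces, the Euler class of $\Sym^d\tau^*$ is represented, modulo torsion, by its
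\emph{real root polynomial} $f_d\in\Z[x_1,\dots,x_k]$. This polynomial has degree $N/2$
and is determined up to sign by
\begin{equation}\label{e:square}
f_d(x)^2=\pm\prod_{l\in\Z_{\ge0}^{2k},\ \sum l_j=d}a(l)\cdot x .
\end{equation}
It has an expansion in real Schur polynomials,
\begin{equation}\label{e:schur}
f_d=\sum_\alpha\lambda_\alpha^\R\,\frac{V_{\beta+2\delta}}{V_{2\delta}},
\end{equation}
over the partitions $\alpha=(\beta_1,\beta_1,\dots,\beta_k,\beta_k)$ of $N$ with all
$\beta_j$ of the same parity. For such $\alpha$, the preimage of the real Schubert
variety in the oriented Grassmannian is an integral cycle, and the Euler class takes
the value $\pm2\lambda_\alpha^\R$ on it.

Forms of degree $d$ generate $\Sym^d\tau^*$. Hence the section given by a generic form
is transverse to zero on the $N$-dimensional Schubert cell and has no zeros on cells of
smaller dimension. So $\lambda^\R_\alpha$ is indeed a signed count of real planes. If it
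is non-zero, then every section has a zero, whether generic or not.

Put $H=f_dV_{2\delta}$. By \eqref{e:schur}, $H=\sum\lambda^\R_\alpha V_{\beta+2\delta}$,
and therefore
\begin{equation}\label{e:box}
\cN^e_{d,m}=\max\bigl\{\,|[x^\nu]H|\ :\ \nu_j\le m+2k-2\text{ for all }j\,\bigr\}.
\end{equation}
Collecting equal factors in \eqref{e:square} gives
\begin{equation}\label{e:mu}
f_d=\pm\prod_{\pm a}(a\cdot x)^{\mu(a)},\qquad
\mu(a)=\binom{\frac12(d-\|a\|_1)+k-1}{k-1}=O(d^{k-1}).
\end{equation}
The product is over the pairs $\pm a\in\Z^k$ such that $\|a\|_1=\sum|a_j|$ is odd and
at most $d$.

\subsection{The complex counts}

\begin{proposition}\label{p:complex}
If $\Delta\ge0$, then $\log\cN^\C_{d,m}=N\log d+O(\log d)$.
\end{proposition}

\begin{proof}
Put $K=2k$ and $F(z)=\prod_l l\cdot z$, with $l$ as in \eqref{e:square}. By
\cite[\S\S2.2--2.4]{FK2},
\[
\lambda^\C_\alpha=[z^{\alpha+\delta}]FV_\delta
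=\frac1{K!}\int_{T^K}F\,\overline{s_\alpha}\,|V_\delta|^2,
\]
where $s_\alpha$ is the Schur polynomial. The first expression is at most $K!\,d^N$.

For the lower bound, write $N=Kq+r$ with $0\le r<K$, and take $\alpha$ with $r$ parts
$q+1$ and $K-r$ parts $q$. Then $\alpha_1\le m$ and $s_\alpha=(z_1\cdots z_K)^qe_r(z)$,
where $e_r$ is the elementary symmetric polynomial. The integrand descends to the
quotient of $T^K$ by the diagonal circle. For $z_j=e^{i\theta_j}$ and $t=l/d$,
\[
|t\cdot z|^2=1-4\sum_{i<j}t_it_j\sin^2\tfrac{\theta_i-\theta_j}2 .
\]
The mean of $t_it_j$ over $l$ tends to a positive limit. Hence
$|F|\le d^N\exp\bigl(-cN\sum_{i<j}\sin^2\frac{\theta_i-\theta_j}2\bigr)$.

Near the identity of the quotient, use coordinates $\theta$ with $\sum\theta_j=0$. By
symmetry,
\[
F=d^N\exp\bigl(-b_dN|\theta|^2+O(N|\theta|^3)\bigr),
\]
where $b_d$ has a positive limit, and $s_\alpha=\binom Kr+O(|\theta|)$. Rescaling
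$\theta$ by $\sqrt N$ and using dominated convergence, we get
$\lambda_\alpha^\C\sim c\binom Krd^NN^{-(K^2-1)/2}$.
\end{proof}

\section{The Euler class modulo $2$}\label{s:mod2}

\subsection{Halving the number of variables}
For $S\subset\{1,\dots,k\}$ write $y_S=\sum_{i\in S}y_i$.

\begin{lemma}\label{l:halving}
Let $k=2^s$, $s\ge0$, and let
\[
g=\prod_{|S|\ \mathrm{odd}}y_S^{\,n_{|S|}}\in\mathbb F_2[y_1,\dots,y_k],
\]
where $n_j\ge0$, and $n_j$ is even for $j\ge3$. Then $\deg g=kb$ for an integer $b$, and
$[y^{\mathbf b+\delta}]\,gV_\delta=1$.
\end{lemma}

\begin{proof}
The first claim holds because $k$ divides $\binom kj$ for odd $j$. We prove the second
by induction, the case $k=1$ being obvious. Dividing $g$ by $(y_1\cdots y_k)^{n_1}$ does
not affect the claim, so assume $n_1=0$. Then
\[
g=g_0^2=g_0(y_1^2,\dots,y_k^2),\qquad g_0=\prod y_S^{\,n_{|S|}/2},
\]
and $\deg g_0=kb_0$ with $b_0$ an integer and $b=2b_0$.

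The odd entries of $\mathbf b+\delta$ occupy the positions $I=\{1,3,\dots,k-1\}$. Only
the monomials of $V_\delta$ whose odd exponents occupy exactly these positions can
contribute. Put $z=(y_1^2,y_3^2,\dots)$ and $z'=(y_2^2,y_4^2,\dots)$, and let $\delta'$
denote $\delta$ in $k/2$ variables. The sum of those monomials is
$V_{\delta'}(z)V_{\delta'}(z')\prod_{i\in I}y_i$. So the required coefficient equals
\begin{equation}\label{e:half}
[z^\gamma z'^{\gamma}]\ g_0(z,z')\,V_{\delta'}(z)V_{\delta'}(z'),
\qquad\gamma=\mathbf b_0+\delta'.
\end{equation}

Each linear factor of $g_0(z,z')$ has the form $z_{S'}+z'_{S''}$, where exactly one of
$|S'|$, $|S''|$ is odd. Let $\varphi(z,z')$ be the product of the factors with $|S'|$
odd, taken with their multiplicities. Then $g_0=\varphi(z,z')\varphi(z',z)$. Write
$\varphi(z,z')V_{\delta'}(z)=\sum h_{p,q}z^pz'^q$. Then \eqref{e:half} equals
\[
\sum_{p,q}h_{p,q}\,h_{\gamma-q,\gamma-p}.
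\]
The involution $(p,q)\mapsto(\gamma-q,\gamma-p)$ cancels the terms in pairs, except
those with $p+q=\gamma$. What remains is
\[
\sum_{p+q=\gamma}h_{p,q}=[z^{\gamma}]\,\varphi(z,z)V_{\delta'}(z).
\]

The polynomial $\varphi(z,z)$ has degree $\frac k2b_0$, so it is enough to check that it
satisfies the hypothesis of the lemma. For $z'=z$ we have $z_{S'}+z'_{S''}=z_T$, where
$T$ is the symmetric difference of $S'$ and $S''$; its size is odd. Given $T$ and
$U=S'\cap S''$, there are $2^{|T|-1}$ pairs $(S',S'')$ with $|S'|$ odd, and all of them
have $|S'|+|S''|=|T|+2|U|$. Hence the exponent of $z_T$ in $\varphi(z,z)$ is
\[
2^{|T|-1}\sum_{u}\binom{k/2-|T|}{u}\frac{n_{|T|+2u}}2 .
\]
It depends only on $|T|$, and it is even for $|T|\ge3$.
\end{proof}

\subsection{Proof of Theorem \ref{t:odd} and Corollary \ref{c:birch}}
Let $k$ be a power of $2$, possibly $1$, and let $d_1,\dots,d_r$ be odd. The Euler class
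of $\bigoplus_i\Sym^{d_i}\tau^*$ has real root polynomial $f=f_{d_1}\cdots f_{d_r}$. The
rank of this bundle is $2km$ for an integer $m$, and its Euler number on
$G_{2k}(\R^{m+2k})$ is $\pm[x^{\mathbf m+2\delta}]fV_{2\delta}$ \cite[\S3.6]{FK2}.

Modulo $2$, a factor $a\cdot x$ in \eqref{e:mu} becomes $x_S$, where
$S=\{j:a_j\text{ odd}\}$ has odd size. The multiplicity $\mu(a)$ is invariant under
permutations and sign changes of the $a_j$. If $a$ has $p$ non-zero entries, then sign
changes produce $2^{p-1}$ pairs $\pm a$, all with the same $S$, and $p\ge|S|$. Therefore
\[
f\equiv\prod_{|S|\ \mathrm{odd}}x_S^{\,\omega_{|S|}}\pmod2,\qquad 2^{j-1}\mid\omega_j .
\]
It follows that $f\equiv(x_1\cdots x_k)^{\omega_1}g(x_1^2,\dots,x_k^2)$, where $g$ is as
in Lemma \ref{l:halving}, with $n_1=0$ and $n_j=\omega_j/2$ for $j\ge3$. Comparing
degrees gives $m=\omega_1+2b$. Hence
\[
[x^{\mathbf m+2\delta}]fV_{2\delta}\equiv[y^{\mathbf b+\delta}]gV_\delta=1\pmod 2 .
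\]

So the Euler number is odd, and every section of the bundle has a zero. With $K=2k$,
this proves sufficiency in Corollary \ref{c:birch}: restrict the forms to
$\R^{m+2k}\subset\R^n$. Necessity holds because a generic section of a globally
generated bundle has no zeros when the rank exceeds the dimension of the base.

For $r=1$ we conclude that $\cN_d^e$ is odd. So is $\cN_d^\C$, since the non-real planes
on a generic real hypersurface come in conjugate pairs.

Being a non-zero coefficient of $f_dV_{2\delta}$ up to sign, $\cN^e_d$ is at least the
content of $f_d$. By \eqref{e:square}, the logarithm of this content is
\[
\frac12\sum_l\log\gcd a(l)
=\frac12\sum_{p\ \mathrm{prime}}\ \sum_{i\ge1}\#\{l:p^i\mid a(l)\}\,\log p .
\]
Fix an odd $q$. As $d\to\infty$, the vectors $l$ become equidistributed among the
$q^{2k-1}$ classes modulo $q$ with $\sum l_j\equiv d$. Exactly $q^{k-1}$ of these classes
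have $a(l)\equiv0$. So $\#\{l:q\mid a(l)\}=(q^{-k}+o(1))N$. Summing over arbitrarily
large finite sets of odd prime powers gives the stated bound. \qed

\section{The real root polynomial near the torus}\label{s:torus}

From now on $k\ge2$ is arbitrary and $d$ is large. Put $\varepsilon=d^{-1/2}\log d$.

\subsection{The limit potential}
For $x\in(\C^*)^k$ define
\[
\Phi(x)=\E\log|a(t)\cdot x|,
\]
with $t$ uniform in $\Sigma$. Then $\kappa_k=\Phi(x^0)$, where
$x^0=(\zeta,\zeta^2,\dots,\zeta^k)$.

\begin{lemma}\label{l:riemann}
{\rm(1)} If $e^{-1}\le|x_j|\le e$ for all $j$, then
\[
\log|f_d(x)|\le\tfrac N2(\log d+\Phi(x))+O(N\varepsilon).
\]
{\rm(2)} There is a point $x^*\in T^k$ such that $|a\cdot x^*|\ge d^{-2k-1}$ for all
$a\in\Z^k$ with $0<\|a\|_1\le d$, and
\[
\log|f_d(x^*)|\ge\tfrac N2(\log d+\kappa_k)-O(N\varepsilon).
\]
\end{lemma}

\begin{proof}
By \eqref{e:square}, $\frac2N\log|f_d(x)|-\log d$ is the mean of $\log|a(t)\cdot x|$
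over the $N$ points $t=l/d$ of $\Sigma$. The affine function
$\operatorname{Re}(a(t)\cdot x/x_1)$ takes the values $1$ and $-1$ at two vertices of
$\Sigma$. So the set $\{t\in\Sigma:|a(t)\cdot x|\le s\}$ lies in a slab of width $O(s)$.
It has measure $O(s)$ and contains $O((s+1/d)N)$ of the points $l/d$.

Put $\eta=d^{-1/2}$ and $h_x(t)=\log\max(|a(t)\cdot x|,\eta)$. This function is
$O(\log d)$, and it is $O(1/\eta)$-Lipschitz in $t$ and in $x$. Hence its mean over the
points $l/d$ is $\E h_x+O(\eta)$. Also
\[
0\le\E h_x-\Phi(x)=\int_0^\eta\mathbb P(|a(t)\cdot x|\le s)\,\frac{ds}s=O(\eta).
\]
This proves (1).

For each non-zero $a\in\Z^k$, the set $\{x\in T^k:|a\cdot x|<s\}$ has measure $O(s)$, as
one sees by varying a coordinate $x_j$ with $a_j\ne0$. For $s=d^{-2k-1}$, the union of
these sets over $0<\|a\|_1\le d$ has measure $O(d^{-k-1})$. So it misses some point
$x^*$ within distance $1/d$ of $x^0$. Then
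$\E h_{x^*}=\E h_{x^0}+O(\eta)=\kappa_k+O(\eta)$. Finally, $\log|a(t)\cdot x^*|$ differs
from $h_{x^*}(t)$ at $O(\eta N)$ of the points $l/d$, and at each of them by
$O(\log d)$. This proves (2).
\end{proof}

\subsection{The maximum}
Let $Z\subset T^k$ be the set of those $x$ for which $x_1^2,\dots,x_k^2$ are, in some
order, the $k$ roots of an equation $y^k=\mathrm{const}$. It contains $x^0$.

\begin{proposition}\label{p:max}
We have $\Phi(x)\le\kappa_k-c\dist(x,Z)^2$ for all $x\in T^k$.
\end{proposition}

\begin{proof}
Write $t_j=E_j/\sum_iE_i$, with $E_1,\dots,E_{2k}$ independent standard exponential
variables. Then
\begin{equation}\label{e:laplace}
\Phi(x)=\E\log|L\cdot x|+\mathrm{const},\qquad L_j=E_j-E_{k+j}.
\end{equation}
The $L_j$ are independent, with characteristic function $1/(1+s^2)$. Let
$x_j=e^{i\theta_j}$. The characteristic function of the planar vector $L\cdot x$ has,
on the circle of radius $\rho$, the mean value
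\[
\psi_x(\rho)=\frac1{2\pi}\int_0^{2\pi}
\prod_j\frac1{1+\rho^2\cos^2(\theta_j-\phi)}\,d\phi .
\]
Define $q\in(0,1)$ by $\rho^2=4q/(1-q)^2$, and put $y_j=x_j^2$ and $z=-e^{-2i\phi}$.
The $j$-th denominator equals $(1-q)^{-2}|1-qy_jz|^2$. Thus
\[
\psi_x(\rho)=(1-q)^{2k}\,\|1/p\|^2,\qquad p(z)=\prod_j(1-qy_jz),
\]
where the norm is that of $L^2$ on the unit circle.

We estimate this norm by a projection which is standard in the theory of orthogonal
polynomials on the circle. Put
\[
b(z)=\prod_j\frac{z-q\bar y_j}{1-qy_jz},\qquad
g=\frac{1-\overline{b(0)}\,b}{1-q^{2k}} .
\]
We have $|b(0)|=q^k$. On the circle, $|b|=1$, and $\bar b/p=\overline{z^k/p}$ has mean
zero. It follows that $\langle1/p,g\rangle=\|g\|^2=(1-q^{2k})^{-1}$, and so
\[
\|1/p\|^2=(1-q^{2k})^{-1}+\|1/p-g\|^2 .
\]
Using $e_k(y)\overline{e_n(y)}=e_{k-n}(y)$, we compute
\[
1-pg=-\sum_{n=1}^{k-1}(-q)^n\,\frac{1-q^{2k-2n}}{1-q^{2k}}\,e_n(y)\,z^n .
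\]
This vanishes for $x=x^0$. Since $|p|\le2^k$ on the circle, we obtain
\begin{equation}\label{e:psi}
\psi_x(\rho)-\psi_{x^0}(\rho)\ge c(\rho)\sum_{n=1}^{k-1}|e_n(y)|^2,
\end{equation}
where $c(\rho)$ is positive, continuous and independent of $x$.

Now use the identities
\[
\log|w|^2=\int_0^\infty\bigl(e^{-s}-e^{-s|w|^2}\bigr)\frac{ds}s,\qquad
\E\,e^{-s|L\cdot x|^2}=\int_0^\infty\psi_x(\rho)\,\frac\rho{2s}\,e^{-\rho^2/4s}\,d\rho .
\]
We may take the expectation of the first at $w=L\cdot x$, because $\log|L\cdot x|$ is
integrable. Subtract the results for $x^0$ and $x$, and integrate in $s$ first, which is
allowed since $\psi_x-\psi_{x^0}\ge0$. By \eqref{e:psi},
\[
\Phi(x^0)-\Phi(x)=\int_0^\infty\bigl(\psi_x(\rho)-\psi_{x^0}(\rho)\bigr)\frac{d\rho}\rho
\ge c\sum_{n=1}^{k-1}|e_n(y)|^2 .
\]
The last sum vanishes exactly on $Z$. It is at least $c\dist(x,Z)^2$: near $Z$ because
simple roots of a polynomial depend smoothly on its coefficients, and away from $Z$ by
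compactness.
\end{proof}

\begin{proposition}\label{p:radial}
Let $x\in T^k$, and let $r\in\R^k$ satisfy $\sum r_j=0$. Then
\[
\Phi(e^{r_1}x_1,\dots,e^{r_k}x_k)\le\kappa_k+C|r|^2 .
\]
\end{proposition}

\begin{proof}
Denote the left-hand side, for arbitrary $r\in\R^k$, by $\Phi(r,\theta)$, where
$x_j=e^{i\theta_j}$. Comparing characteristic functions, we may take
$L_j=\sqrt{2w_j}\,G_j$ in \eqref{e:laplace}, with $w_j$ standard exponential, $G_j$
standard normal, and all of them independent.

Given $w$, the vector $\sum L_je^{r_j}x_j$ is a centered planar Gaussian vector. Let
$\sigma_1^2,\sigma_2^2$ be the eigenvalues of its covariance matrix. The mean of
$\log|\sigma_1\cos\phi+i\sigma_2\sin\phi|$ over $\phi$ is
$\log\frac{\sigma_1+\sigma_2}2$. Expressing $(\sigma_1+\sigma_2)^2$ through the trace
and the determinant, we get $\Phi(r,\theta)=\frac12\E\log Q+\mathrm{const}$, where
\[
Q=\sum_jw_je^{2r_j}
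+2\Bigl(\sum_{i<j}w_iw_je^{2r_i+2r_j}\sin^2(\theta_i-\theta_j)\Bigr)^{1/2}.
\]
The first and second derivatives of $Q$ in $r$ are $O(Q)$, uniformly in $w,r,\theta$.
Near $Z$ the numbers $\sin^2(\theta_i-\theta_j)$ are bounded away from zero, so there
the same holds for all first and second derivatives in $(r,\theta)$. Hence $\Phi$ has
bounded first and second derivatives in $r$, and $\partial\Phi/\partial r_j$ is
Lipschitz in $\theta$ near $Z$.

The function $\Phi$ is invariant under permutations and sign changes of the
coordinates, and under their common rotation. For $x\in Z$, multiplication by $\zeta$
permutes the pairs $\pm x_j$ cyclically. So at such $x$ all the derivatives
$\partial\Phi/\partial r_j(0,\theta)$ are equal. For $\sum r_j=0$ and any $x\in T^k$,
Taylor's formula and Proposition \ref{p:max} now give
\[
\Phi(r,\theta)\le\kappa_k-c\dist(x,Z)^2+C\dist(x,Z)\,|r|+C|r|^2 .
\]
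It remains to maximize the right-hand side over $\dist(x,Z)$.
\end{proof}

\subsection{A large coefficient}
The polynomial $H=f_dV_{2\delta}$ is a product of integral linear forms. Let $\cA$ be
the set of its primitive linear factors, one from each pair $\pm\ell$. It consists of
the coordinates $x_1,\dots,x_k$ and of a set $\cA_0$ of other forms. The coefficient
vector of each form has $\|a\|_1\le d$. Counting the vectors in \eqref{e:mu}, we find
that $A=|\cA_0|$ satisfies
\begin{equation}\label{e:A}
2A\le\bigl(2^{k-1}/k!+o(1)\bigr)d^k .
\end{equation}
Put
\[
R=\prod_{\ell\in\cA_0}\ell,\qquad P=HR,\qquad D=\deg P=\tfrac N2+k(k-1)+A .
\]

\begin{proposition}\label{p:large}
There is $\nu^*\in\Z^k$ with $\sum\nu^*_j=D$ and $\nu_j^*=D/k+O(N\sqrt\varepsilon)$ such
that
\[
\log|[x^{\nu^*}]P|\ge\tfrac N2(\log d+\kappa_k)-O(N\varepsilon).
\]
\end{proposition}

\begin{proof}
The polynomial $P/f_d=V_{2\delta}R$ has $O(d^k)$ linear factors, and
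$d^k\log d=O(N\varepsilon)$. Hence both estimates of Lemma \ref{l:riemann} remain true
with $P$ in place of $f_d$. Since $P$ has at most $(D+1)^k$ monomials, the second
estimate shows that its largest coefficient, say $[x^{\nu^*}]P$, satisfies the required
inequality.

Put $u=\nu^*-(D/k,\dots,D/k)$ and $r=\gamma u/N$, where $\gamma>0$ is a small constant.
Then $\sum r_j=0$, $|r|\le1$ and $\nu^*\cdot r=\gamma|u|^2/N$. Apply Cauchy's inequality
on the torus $|x_j|=e^{r_j}$. By the first estimate and Proposition \ref{p:radial},
\[
\log|[x^{\nu^*}]P|\le\tfrac N2(\log d+\kappa_k)
+(C\gamma^2-\gamma)\frac{|u|^2}N+O(N\varepsilon).
\]
For $\gamma\le1/(2C)$, comparison with the lower bound gives $|u|^2=O(N^2\varepsilon)$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

\subsection{A contiguity estimate}
A single coefficient of $P$ could be much smaller than its neighbors. We include it in
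a vector whose norm changes slowly.

For a Laurent polynomial $F$, let $\Res F$ be its coefficient at $(x_1\cdots x_k)^{-1}$.
Then $\Res\partial_\xi F=0$ for every constant vector $\xi$. For a set or tuple $B$ of
forms, let $\ell_B$ be their product. A \emph{basis} is a set of $k$ linearly
independent elements of $\cA$. For $\nu\in\Z^k$ with $\sum\nu_j=D$, define
\[
v_B(\nu)=\Res\frac{Px^{-\nu}}{\ell_B},\qquad
\|v(\nu)\|=\max_{B\text{ a basis}}|v_B(\nu)| .
\]
This makes sense, since the elements of $B\cap\cA_0$ are distinct factors of $P$. For
$B=\{x_1,\dots,x_k\}$ we have $v_B(\nu)=[x^\nu]P$.

\begin{proposition}\label{p:contig}
Let $d$ be large, and let $\nu\in\Z^k$ have sum $D$ and all entries within
$Nd^{-1/5}$ of $D/k$. Let $\nu'$ be obtained from $\nu$ by adding $1$ to $\nu_j$ and
subtracting $1$ from $\nu_i$. Then $\|v(\nu')\|\le d^C\|v(\nu)\|$.
\end{proposition}

\begin{proof}
Write
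\[
G=Px^{-\nu}=\mathrm{const}\cdot\prod_{\ell\in\cA}\ell^{s_\ell},\qquad
\Lambda(h)=\Res(Gh),\qquad M=\|v(\nu)\| .
\]
We apply $\Lambda$ only to fractions whose denominator is a product of elements of
$\cA$ in which no element of $\cA_0$ is repeated. For them $Gh$ is a Laurent polynomial.

A non-zero determinant of $k$ elements of $\cA$ has absolute value between $1$ and
$d^k$. So, by Cramer's rule, the coordinates of any element of $\cA$ in any basis are
at most $d^k$ in absolute value.

A hyperplane $W$ in the space of linear forms contains at most $(2d+1)^{k-1}$ integral
forms with $\|a\|_1\le d$. Together with \eqref{e:mu} and the assumption on $\nu$, this
gives
\begin{equation}\label{e:exponents}
\sum_{\ell\in\cA_0\cap W}|s_\ell|=O(N/d),\qquad
s_{x_n}=-\frac N{2k}\bigl(1+O(d^{-1/5})\bigr)\quad(1\le n\le k).
\end{equation}

\smallskip\noindent\emph{Step 1: partial fractions.}
We have $v_B(\nu')=\Lambda\bigl(x_i/(x_j\ell_B)\bigr)$. Expanding $x_i$ in the basis $B$
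reduces this to $k$ terms $\Lambda\bigl(1/(x_j\ell_{B'})\bigr)$, with $B'\subset B$ and
$|B'|=k-1$. If $x_j$ is not in the span of $B'$, such a term is at most $M$ in absolute
value. Otherwise $x_j=\sum_{\ell\in B'}\gamma_\ell\,\ell$, and
\[
\frac1{x_j\ell_{B'}}=\sum_{\gamma_\ell\ne0}
\frac{\gamma_\ell}{x_j^2\,\ell_{B'\setminus\ell}} .
\]
In each summand, $x_j$ is not in the span of $B'\setminus\ell$. So it suffices to prove
that
\begin{equation}\label{e:goal}
\bigl|\Lambda\bigl(1/(x_j^2\ell_J)\bigr)\bigr|\le d^CM
\end{equation}
for every tuple $J=(\ell_1,\dots,\ell_{k-2})$ in $\cA$ such that
$x_j,\ell_1,\dots,\ell_{k-2}$ are linearly independent.

Fix the hyperplane $W$ spanned by these $k-1$ forms, and a coordinate form $z\notin W$.
Put $\cA_W=(\cA\cap W)\setminus\{x_j\}$. Call a $(k-2)$-tuple $J$ in $\cA_W$
\emph{admissible} if it spans $W$ together with $x_j$. Define
\[
u(J)=\det(x_j,J,z)\ \Lambda\bigl(1/(x_j^2\ell_J)\bigr)
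\]
for admissible $J$, and $u(J)=0$ for the other tuples. The function $u$ is real-valued
and alternating. Put $U=\max_J|u(J)|$. For admissible $J$ the determinant is a non-zero
integer, so \eqref{e:goal} will follow from $U\le d^CM$.

\smallskip\noindent\emph{Step 2: integration by parts.}
Let $J[n\to\ell]$ denote $J$ with its $n$-th entry replaced by $\ell$, and put
\[
(\partial u)(\ell,J)=u(J)-\sum_{n}u(J[n\to\ell]).
\]
This is the usual coboundary of an alternating cochain. In particular, it vanishes if
$\ell\in J$.

Let $J$ be admissible. Choose the vector $\xi$ with $x_j(\xi)=1$ on which $z$ and all
the entries of $J$ vanish. The relation $\Res\partial_\xi\bigl(G/(x_j\ell_J)\bigr)=0$
reads
\begin{equation}\label{e:ibp}
(s_{x_j}-1)\,\Lambda\Bigl(\frac1{x_j^2\ell_J}\Bigr)
+\sum_{\ell\in\cA,\ \ell\notin J,\ \ell\ne x_j}
s_\ell\,\ell(\xi)\,\Lambda\Bigl(\frac1{x_j\ell_J\,\ell}\Bigr)=0 .
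\end{equation}
If $\ell\notin W$, then $\{x_j,\ell\}\cup J$ is a basis, so these terms contribute
$O(d^CM)$ in total. If $\ell\in W$, write $\ell=\ell(\xi)x_j+\sum_n\gamma_n\ell_n$. Then
\[
\frac{\ell(\xi)}{x_j\ell_J\,\ell}
=\frac1{x_j^2\ell_J}-\sum_n\frac{\gamma_n}{x_j^2\,\ell_{J[n\to\ell]}},
\qquad
\gamma_n\det(x_j,J,z)=\det(x_j,J[n\to\ell],z).
\]
Multiplying \eqref{e:ibp} by $\det(x_j,J,z)$, we therefore obtain
\[
(s_{x_j}-1)\,u(J)+\sum_{\ell\in\cA_W}s_\ell\,(\partial u)(\ell,J)=O(d^CM).
\]
Let $\mathcal X$ be the set of coordinate forms in $\cA_W$. Divide by $-N/2k$ and use
\eqref{e:exponents}. For all admissible $J$ we get
\begin{equation}\label{e:system}
u(J)+\sum_{x\in\mathcal X}(\partial u)(x,J)=O(M'),\qquad M'=d^{-1/5}U+d^CM .
\end{equation}

\smallskip\noindent\emph{Step 3: solving the system.}
Let $U_p$ be the maximum of $|u(J)|$ over the tuples with exactly $p$ entries in
$\mathcal X$, or $0$ if there are none. Thus $U_{k-1}=0$. We claim that
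$U_p=O(M'+U_{p+1})$ for $0\le p\le k-2$.

Fix a tuple $J_0$ of $k-2-p$ elements of $\cA_W\setminus\mathcal X$. For $p$-tuples $Y$
in $\mathcal X$, put $\chi(Y)=u(Y,J_0)$. For $x\in\mathcal X$, the difference between
$(\partial u)(x,Y,J_0)$ and $(\partial\chi)(x,Y)$ consists of the terms in which $x$
replaces an entry of $J_0$. These terms are $O(U_{p+1})$. So, whenever $(Y,J_0)$ is
admissible, \eqref{e:system} gives
\[
\chi(Y)+\sum_{x\in\mathcal X}(\partial\chi)(x,Y)=O(M'+U_{p+1}).
\]
For the other $Y$ we have $\chi(Y)=0$. Multiply by $\chi(Y)$ and sum over all
increasing tuples $Y$; there are at most $2^k$ of them. For the Euclidean norms in which
increasing tuples are orthonormal, the operator $\omega\mapsto\sum_x\omega(x,\cdot)$ is
adjoint to $\partial$. Hence
\[
\|\chi\|^2+\|\partial\chi\|^2\le C(M'+U_{p+1})\,\|\chi\| ,
\]
which proves the claim.

Descending induction on $p$ gives $U\le CM'=Cd^{-1/5}U+Cd^CM$. For large $d$ the first
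term on the right is at most $U/2$, and the required bound on $U$ follows.
\end{proof}

\subsection{End of the proof}
The statement on $\cN^\C_{d,m}$ is Proposition \ref{p:complex}. By \eqref{e:box}, we
have $\cN^e_{d,m}\le\max_{T^k}|H|$. So the upper bound in \eqref{e:main} follows, for
all $m$, from Lemma \ref{l:riemann}(1) and Proposition \ref{p:max}.

For the lower bound, choose $\nu^0\in\Z^k$ with sum $D$ and with all entries within $1$
of $D/k$. Join $\nu^0$ to the point $\nu^*$ of Proposition \ref{p:large} by
$O(N\sqrt\varepsilon)$ steps $\nu\mapsto\nu'$, changing each entry monotonically. Since
$\sqrt\varepsilon\,\log d=o(d^{-1/5})$, Proposition \ref{p:contig} applies at every
step, and
\[
\log\|v(\nu^0)\|\ge\log|[x^{\nu^*}]P|-O(N\sqrt\varepsilon\,\log d)
\ge\tfrac N2(\log d+\kappa_k)-O(Nd^{-1/5}).
\]

Take a basis $B$ with $|v_B(\nu^0)|=\|v(\nu^0)\|$, and put $R'=R/\ell_{B\cap\cA_0}$.
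This is a polynomial, and the absolute values of its coefficients sum to at most $d^A$.
The number $v_B(\nu^0)$ is the coefficient of $HR'$ at a monomial dividing $x^{\nu^0}$.
Hence $H$ has a coefficient of absolute value at least $d^{-A}\|v(\nu^0)\|$ at some
monomial dividing $x^{\nu^0}$. If $\Delta\ge2A$, then
\[
\nu_j^0\le\frac Dk+1=\frac{N+2A}{2k}+k\le m+2k-2 .
\]
So \eqref{e:box} gives $\cN^e_{d,m}\ge d^{-A}\|v(\nu^0)\|$. As
$A\log d=O(Nd^{-1/5})$, we have proved \eqref{e:main} for $\Delta\ge2A$. If $k\ge3$,
then $2^{k-1}/k!\le2/3$, and \eqref{e:A} shows that $2A\le d^k$ for large $d$. This
settles the case $k\ge3$.

Let $k=2$. Here we use the positivity found in \cite[\S4.3]{FK2}. Up to a constant,
$f_d$ is a product of factors $x_1x_2$ and of factors
$(a_1^2x_1^2-a_2^2x_2^2)(a_2^2x_1^2-a_1^2x_2^2)$. On $T^2$, the latter equals
$-(x_1x_2)^2\,|a_1^2x_1^2-a_2^2x_2^2|^2$. So $f_d/(x_1x_2)^{N/4}$ is real and of
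constant sign on $T^2$. By \eqref{e:schur},
\[
\lambda_\alpha^\R=\frac12\int_{T^2}f_d\,
\overline{\bigl(V_{\beta+2\delta}/V_{2\delta}\bigr)}\,|V_{2\delta}|^2,
\qquad\text{and in particular}\qquad
\cN_d^e=\frac12\int_{T^2}|f_d|\,|V_{2\delta}|^2 .
\]
In two variables, $V_{\beta+2\delta}/V_{2\delta}$ is a sum of at most $N$ monomials.
Hence $|\lambda^\R_\alpha|\le N\cN_d^e$ for every $\alpha$, and
$\cN_d^e\le\cN^e_{d,m}\le N\cN_d^e$ whenever $\Delta\ge0$. We already know
\eqref{e:main} for large $m$, so it holds for all $\Delta\ge0$. \qed

\subsection{Proof of Corollary \ref{c:three}}
For $k=2$, the vector $a=a(t)$ has density proportional to $1-\|a\|_1$ on the square
$\|a\|_1\le1$. So $r=\|a\|_1$ has density $6r(1-r)$ on $[0,1]$, and $s=|a_1|/r$ is
uniform on $[0,1]$. Since $|a\cdot x^0|^2=r^2(s^2+(1-s)^2)$, we get
\[
\kappa_2=\int_0^16r(1-r)\log r\,dr+\frac12\int_0^1\log\bigl(s^2+(1-s)^2\bigr)\,ds
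=-\frac56+\Bigl(\frac\pi4-1\Bigr).
\]
Substitute this value and $N=d^3/6+O(d^2)$ into \eqref{e:main}. \qed

\section{Concluding remarks}\label{s:final}

\subsection{What is not proved}
Let $\Delta=0$ and $k\ge3$. Theorem \ref{t:main} gives the upper half of the asymptotics
conjectured in \cite[\S5.3]{FK2}. If $k$ is a power of $2$, Theorem \ref{t:odd} gives a
lower bound for $\log\cN_d^e$ that falls short of the conjecture by a factor of order
$\log d$. For other $k$ we give no lower bound at $\Delta=0$. The reason is that
Proposition \ref{p:contig} controls the norm of the vector $v(\nu)$, but not any
prescribed entry of it. It is natural to ask whether \eqref{e:main} holds at $\Delta=0$
for every $k$.

\subsection{Powers of $2$ on the torus}
Powers of $2$ are also distinguished in the analytic picture. If $k$ is a power of $2$,
then $\zeta,\dots,\zeta^k$ are linearly independent over $\mathbb Q$, and so
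$f_d(x^0)\ne0$. If $k$ has an odd prime factor $p\le d$, then the vanishing of the sum
of the $p$-th roots of unity is a relation $a\cdot x^0=0$ with $\|a\|_1=p$. In that
case $f_d$ vanishes at every point of the torus where the limit potential $\Phi$ is
maximal, so Laplace's method cannot be applied there in its usual form.

\begin{thebibliography}{GoM}

\bibitem[AK]{AK} K.~Aomoto, M.~Kita, \emph{Theory of hypergeometric functions},
Springer Monographs in Mathematics, Springer, 2011.

\bibitem[DM]{DM} O.~Debarre, L.~Manivel, \emph{Sur les intersections compl\`etes
r\'eelles}, C. R. Acad. Sci. Paris S\'er. I \textbf{331} (2000).

\bibitem[DK]{DK} V.~L.~Dol'nikov, R.~N.~Karasev, \emph{Dvoretzky type theorems for
multivariate polynomials and sections of convex bodies}, Geom. Funct. Anal.
\textbf{21} (2011), 301--318; arXiv:1009.0392.

\bibitem[ESV]{ESV} H.~Esnault, V.~Schechtman, E.~Viehweg, \emph{Cohomology of local
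systems on the complement of hyperplanes}, Invent. Math. \textbf{109} (1992), 557--561.

\bibitem[FM]{FM} L.~M.~Feh\'er, \'A.~K.~Matszangosz, \emph{Halving spaces and lower
bounds in real enumerative geometry}, arXiv:2006.11251.

\bibitem[FK1]{FK1} S.~Finashin, V.~Kharlamov, \emph{Abundance of real lines on real
projective hypersurfaces}, Int. Math. Res. Notices (2013), 3639--3646.

\bibitem[FK2]{FK2} S.~Finashin, V.~Kharlamov, \emph{Abundance of $3$-planes on real
projective hypersurfaces}, Arnold Math. J. \textbf{1} (2015), 171--199;
arXiv:1410.3871.

\bibitem[Go]{Go} Y.~Goto, \emph{Intersection numbers of twisted cycles and cocycles for
degenerate arrangements}, arXiv:1805.01714.

\bibitem[GoM]{GoM} Y.~Goto, K.~Matsumoto, \emph{Pfaffian equations and contiguity
relations of the hypergeometric function of type $(k+1,k+n+2)$ and their applications},
arXiv:1602.01637.

\bibitem[GM]{GM} D.~B.~Gr\"unberg, P.~Moree, \emph{Sequences of enumerative geometry:
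congruences and asymptotics} (with an appendix by D.~Zagier), Experiment. Math.
\textbf{17} (2008), 409--426.

\bibitem[OT]{OT} C.~Okonek, A.~Teleman, \emph{Intrinsic signs and lower bounds in real
algebraic geometry}, J. Reine Angew. Math. \textbf{688} (2014), 219--241.

\end{thebibliography}

\end{document}
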